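\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\ka}{\kappa}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{A short proof of the invariance of intrinsic hypercontractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gross has shown that if a Dirichlet form satisfying a logarithmic Sobolev
inequality is perturbed by a suitably exponentially integrable potential, then
the new ground state measure satisfies a logarithmic Sobolev inequality as
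well. Its constant is dimension independent and polynomial in the exponential
moments of the potential. I will give a short variational proof of the whole
theorem. The main simplification is that the spectral gap follows in a few
lines from a negative moment of the ground state of a second potential,
obtained by raising the given one on half of the space.
\end{abstract}

\tableofcontents

\section{Introduction}

A probability measure $m$ on a Riemannian manifold $X$ determines a Dirichlet
form $\int_X|\n u|^2dm$ and a non-negative operator $\n^*\n$ in $L^2(m)$. By
\cite{G75}, hypercontractivity of the semigroup $e^{-t\n^*\n}$ amounts to a
logarithmic Sobolev inequality (LSI),
\begin{equation}\label{I1}
\Ent_m(u^2)\le 2c\int_X|\n u|^2dm .
\end{equation}
Adding a potential $V$ takes us out of the class of Dirichlet form operators,
and a positive normalized ground state $\psi$ of $\n^*\n+V$ takes us back into
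it. Indeed, after the lowest eigenvalue $\lambda_0$ is subtracted, the
substitution $u=f\psi$ turns the form of $\n^*\n+V$ into the Dirichlet form of
the measure $m_\psi=\psi^2m$. In the terminology of Davies and Simon
\cite{DS84}, the Schr\"odinger operator is \emph{intrinsically
hypercontractive} when the semigroup of this new form is hypercontractive. They
asked whether the property survives bounded changes of the potential.

Gross \cite{G24} proved that \eqref{I1} passes from $m$ to $m_\psi$ for every
bounded $V$, and more generally whenever
\[
M:=\|e^V\|_{L^\ka(m)}\|e^{-V}\|_{L^\nu(m)}<\infty
\quad\text{for some }\ka>0,\ \nu>2c .
\]
His constant for $m_\psi$ is at most $\alpha M^\beta$, where $\alpha$ and
$\beta$ depend on $c,\ka,\nu$ alone. The purpose of this paper is to give a
simpler proof of his theorem, with the same hypotheses and all of the same
conclusions.

\bigskip

The difficulty is that $\psi$ need not be bounded above or away from zero, even
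for bounded $V$, \cite[Section 5.3]{G24}. So the perturbation lemma of Holley
and Stroock \cite{HS87} does not apply. There are general theorems that produce
a spectral gap from hyperboundedness and some form of irreducibility, such as
those of Gong and Wu \cite{GW00} and Miclo \cite{Mic15}, but they do not supply
a bound in terms of $M$. Aida \cite{Aida01} estimated the gap in terms of the
distribution of $\psi$ by means of a weak Poincar\'e inequality; see also
R\"ockner and Wang \cite{RW01}.

The proof in \cite{G24}, which is the only one I know, builds on Aida's. It
first develops an $L^p$ theory of the Schr\"odinger semigroup, which gives
self-adjointness and the existence and uniqueness of $\psi$. It then bounds
$\int\psi^{-s}dm$ and deduces a defective LSI. To reach the gap it divides $X$
into three regions according to the size of $\psi$, estimates three tail
integrals, proves a weak Poincar\'e inequality for $m_\psi$, and strengthens
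that inequality by truncation and the defective LSI.

\bigskip

We will replace this last part by the following observation. The bound on
$\int\psi^{-s}dm$ holds for \emph{every} admissible potential. Apply it to
$V+\tau\chi_A$, where $m(A)\ge1/2$ and $\tau>0$ is a constant. It says that the
ground state $\phi$ of this potential cannot be very small on $A$. Consequently
the lowest eigenvalue has risen by a definite amount, namely at least
$\tau\int_A\phi^2dm$. But a function that vanishes on $A$ does not feel the
added term, so its energy for the original potential exceeds $\lambda_0$ by the
same amount. Splitting a function at a median now gives the gap, and with it
the uniqueness of the ground state. Once this is seen, no estimate on the
Schr\"odinger semigroup is needed anywhere, and a single crude negative moment
is enough.

The other ideas come from earlier work. The way to bound the negative moment is
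Gross's, \cite[Sections 3.5 and 4]{G24}: he combines an identity of Aida with
\eqref{I1}, continues Herbst's differential inequality (see \cite{AMS94})
through the exponent zero, and finishes with Jensen's inequality. Section
\ref{secinv} is a pared down version of his argument, and Section
\ref{secdlsi} follows \cite[Section 6]{G24}. The form bound in Section
\ref{secform} is Federbush's \cite{Fe69}. Cipriani \cite{Ci25}, recasting
\cite{G72}, has obtained ground states from minimizing sequences of bounded
entropy, as we will. Our proof of essential self-adjointness uses the
Stroock--Varopoulos inequality in the manner of Liskevich and Semenov
\cite{LS96}. Splitting at a median is familiar from Cheeger's inequality
\cite{Ch70}. The relation between the rise of a ground state energy and the
weight that low energy states give to the perturbation was used, in the
opposite direction, by Boutet de Monvel, Lenz and Stollmann \cite{BLS11}. No
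result of \cite{G24} is assumed. Apart from textbook facts, the only result we
quote without proof is Rothaus' inequality \eqref{roth}.

\section{Statements}

\subsection{The main theorem}

\begin{notation}\label{not1}
The setting is that of \cite{G24}. Let $dm=\rho^2dx$ be a probability measure
on a Riemannian manifold $X$, with $\rho>0$ and $\n\rho\in L^2_{loc}(dx)$.
Functions are real valued, and norms and inner products are taken with respect
to $m$. We write $\E(u)=\int|\n u|^2dm$ for the closure of this form on
$C_c^\infty(X)$. Its domain is $\D$, with norm $(\E(u)+\|u\|_2^2)^{1/2}$, and
its self-adjoint operator is $\n^*\n$. As in \cite[Section 3.4]{G24}, it is
understood that the constants belong to $\D$. This is automatic when $X$ is
complete.

We use the usual calculus in $\D$, \cite{FOT94}. Lipschitz, piecewise $C^1$
functions operate on $\D$ according to the chain rule, and $\D\cap L^\infty$ is
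an algebra on which the product rule holds. A function is \emph{locally in}
$\D$ if on each relatively compact open set it agrees with a member of $\D$.
Finally, for a probability measure $\mu$ and $g\ge0$,
\[
\Ent_\mu(g)=\int g\log g\,d\mu-\Big(\int g\,d\mu\Big)\log\int g\,d\mu .
\]
\end{notation}

\begin{theorem}[Main theorem; Gross {\cite[Theorem 2.2]{G24}}]\label{thmM}
Suppose that
\begin{equation}\label{lsi}
\Ent_m(u^2)\le 2c\,\E(u)\quad\text{for all }u\in\D,
\end{equation}
and that $V$ is a measurable function for which
\begin{equation}\label{hyp}
M:=\|e^V\|_\ka\|e^{-V}\|_\nu<\infty\quad\text{for some }\ka>0,\ \nu>2c .
\end{equation}
Then the following hold.
\begin{enumerate}
\item[a.] The operator $\n^*\n+V$ with domain $D(\n^*\n)\cap L^\infty$ has a
self-adjoint closure $H$, which is bounded below.
\item[b.] The bottom $\lambda_0$ of the spectrum of $H$ is a simple, isolated
eigenvalue. Its normalized eigenfunction $\psi$ may be taken strictly positive
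a.e.
\item[c.] Let $m_\psi=\psi^2m$. For a constant $c_1=c_1(c,\ka,\nu,M)$,
\begin{equation}\label{concl}
\Ent_{m_\psi}(f^2)\le 2c_1\int|\n f|^2dm_\psi .
\end{equation}
Here $f$ may be any function in $L^2(m_\psi)$ that is locally in $\D$, or any
member of the domain of the Dirichlet form of $m_\psi$.
\item[d.] $H$ has no spectrum in $(\lambda_0,\lambda_0+1/c_1)$.
\item[e.] $c_1\le\alpha M^\beta$, with $\alpha$ and $\beta$ depending only on
$c,\ka,\nu$.
\end{enumerate}
\end{theorem}

\begin{notation}\label{not2}
The hypotheses \eqref{lsi} and \eqref{hyp} are in force from now on. Put
\[
c_\nu=\frac{c}{1-2c/\nu},\quad
s=\min\Big\{\frac12,\sqrt{\frac{\ka}{2c}}\Big\},\quad
b=\frac{6c_\nu}{s},\quad N=2^{1/\ka}M,\quad L=\log N .
\]
We will see in Section \ref{secform} that $M\ge1$ and that $H-\lambda_0$ has
the quadratic form
\[
Q(u)=\E(u)+\int(V-\lambda_0)u^2dm,\qquad u\in\D .
\]
The corresponding bilinear form is written $Q(u,v)$. By a \emph{ground state}
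we mean a unit vector $\psi\ge0$ in $\D$ with $Q(\psi,v)=0$ for all $v\in\D$.
Uniqueness is not presupposed.
\end{notation}

\subsection{Three estimates}

\begin{theorem}[Inverse of the ground state]\label{thminv}
Every ground state $\psi$ satisfies
\begin{equation}\label{inv}
\int\psi^{-s}dm\le N^{3c_\nu}.
\end{equation}
In particular $\psi>0$ a.e.
\end{theorem}

\begin{theorem}[Defective LSI]\label{thmdlsi}
If $\psi$ is a ground state and $u=f\psi\in\D$, then
\begin{equation}\label{dlsi}
\Ent_{m_\psi}(f^2)\le b\,Q(u)+2bL\|u\|_2^2 .
\end{equation}
\end{theorem}

\begin{theorem}[Spectral gap]\label{thmgap}
Let $\gamma=2c_\nu(2e^3)^{2/s}N^b$. If $\psi$ is a ground state and $u\in\D$ is
orthogonal to $\psi$, then
\begin{equation}\label{gap}
\|u\|_2^2\le\gamma\,Q(u).
\end{equation}
\end{theorem}

\begin{remark}[Overview]
Section \ref{secQ} constructs $H$ and a ground state. Theorem \ref{thminv} is
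proved in Section \ref{secinv}. Applied to $V$, it gives Theorem \ref{thmdlsi}.
Applied to $V+c_\nu^{-1}\chi_A$, it gives Theorem \ref{thmgap}. These two are
combined in Section \ref{sectight}.
\end{remark}

\begin{remark}[Constants]
We will obtain $\beta=12c_\nu\max\{2,\sqrt{2c/\ka}\}$. The exponent found in
\cite[Section 7]{G24} is larger than $480c_\nu\sqrt{1+2c/\ka}$. That paper also
determines the ranges of exponents for hyperboundedness of $e^{-tH}$ and for
integrability of $\psi^{-1}$. Those results are not part of Theorem \ref{thmM},
and we neither use nor recover them.
\end{remark}

\section{The quadratic form of $\n^*\n+V$}\label{secQ}

\subsection{Form bounds}\label{secform}

For $g\ge0$ of finite entropy and $e^G\in L^1(m)$, Young's inequality reads
\begin{equation}\label{young}
\int Gg\,dm\le\Ent_m(g)+\Big(\int g\,dm\Big)\log\int e^Gdm .
\end{equation}
Replace $G$ by $pG$, take $g=u^2$ and use \eqref{lsi}. This gives
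\begin{equation}\label{fed}
\int Gu^2dm\le\frac{2c}{p}\,\E(u)+\|u\|_2^2\log\|e^G\|_p,
\qquad u\in\D,\ p>0 .
\end{equation}
By \eqref{hyp}, $e^{|V|}\in L^p$ for $p=\min\{\ka,\nu\}$. So $V$ has moments of
all orders, and \eqref{fed} with $G=|V|$ shows that the form
$\E(u)+\int Vu^2dm$ is continuous on $\D$. With $G=-V$ and $p=\nu$ we get
\begin{equation}\label{coer}
\E(u)+\int Vu^2dm\ge(1-2c/\nu)\,\E(u)-\|u\|_2^2\log\|e^{-V}\|_\nu .
\end{equation}
The form is therefore bounded below and closed on $\D$. Let $H$ be its
self-adjoint operator and $\lambda_0$ the bottom of the spectrum of $H$. We
will show in Section \ref{secesa} that this is the operator of item a. From
\eqref{coer}, the trial function $1$ and Jensen's inequality,
\[
-\log\|e^{-V}\|_\nu\le\lambda_0\le\int V\,dm\le\log\|e^V\|_\ka .
\]

Adding a constant to $V$ changes neither $M$, nor $Q$, nor the ground states.
\emph{In all proofs we therefore take $\lambda_0=0$.} Both factors of $M$ are
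then at least $1$, and so at most $M$. Since $e^{\ka V_+}\le1+e^{\ka V}$,
\begin{equation}\label{norm}
\log\|e^{-V}\|_\nu\le L,\qquad\log\|e^{V_+}\|_\ka\le L .
\end{equation}
Now \eqref{lsi} and \eqref{coer} yield
\begin{equation}\label{ent}
\Ent_m(u^2)\le2c\,\E(u)\le2c_\nu\big(Q(u)+L\|u\|_2^2\big).
\end{equation}
If $u\in\D$ is a non-negative unit vector and $0<r<2$, then Jensen's inequality
for the probability measure $u^2m$ gives
$\int u^rdm\ge\exp\{-(1-r/2)\Ent_m(u^2)\}$. Hence
\begin{equation}\label{jen}
\int u^rdm\ge\exp\{-2c_\nu(Q(u)+L)\}.
\end{equation}
Note also that, by the chain rule,
\begin{equation}\label{split}
Q(u)=Q(|u|)=Q(u_+)+Q(u_-),\qquad u\in\D .
\end{equation}

\subsection{Essential self-adjointness}\label{secesa}

\begin{theorem}\label{thmesa}
The space $\mathcal C=D(\n^*\n)\cap L^\infty$ is a core for $H$, and
$H=\n^*\n+V$ on $\mathcal C$.
\end{theorem}

\begin{proof}
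Since $V\in L^2$, the definition of $H$ shows that $\mathcal C\subset D(H)$ and
that $H=\n^*\n+V$ there. Let $k=L+1$. As $H+k$ has a bounded inverse, it is
enough to show that a function $u\in L^2$ orthogonal to $(H+k)\mathcal C$ is
zero. Choose $p\in(1,2)$ so close to $2$ that
$\theta:=4(p-1)/p^2\ge2c/\nu$. By H\"older's inequality, $(V+k)u\in L^p$.

Let $P_t=e^{-t\n^*\n}$. This is a symmetric Markov semigroup, strongly
continuous on $L^p$. For bounded $g$, the function $\int_0^tP_rg\,dr$ lies in
$\mathcal C$, and $\n^*\n$ maps it to $g-P_tg$. The orthogonality of $u$
therefore gives $u-P_tu=-\int_0^tP_r((V+k)u)\,dr$. Consequently
\begin{equation}\label{gen}
t^{-1}(u-P_tu)\to-(V+k)u\quad\text{in }L^p\text{ as }t\downarrow0 .
\end{equation}

Write $y^{[a]}=(\operatorname{sgn}y)|y|^a$. The Schwarz inequality, applied to
$\int_z^y|r|^{p/2-1}dr$, shows that
\[
\theta\,(y^{[p/2]}-z^{[p/2]})^2\le(y-z)(y^{[p-1]}-z^{[p-1]}),
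\qquad y,z\in\R .
\]
Put $y=u(x)$, $z=u(x')$ and integrate against the symmetric probability measure
$P_t(x,dx')\,m(dx)$. With $w=u^{[p/2]}\in L^2$, the result is the
Stroock--Varopoulos inequality
\[
\theta\,(w-P_tw,w)\le(u-P_tu,u^{[p-1]}).
\]
Divide by $t$ and let $t\downarrow0$. Since $u^{[p-1]}\in L^{p/(p-1)}$, the
right side tends to $-\int(V+k)w^2dm$ by \eqref{gen}. The spectral theorem now
shows that $w\in\D$ and gives the first inequality in
\[
\theta\,\E(w)\le-\int(V+k)w^2dm\le\frac{2c}{\nu}\,\E(w)-\|w\|_2^2 .
\]
The second comes from \eqref{fed} and \eqref{norm}. Thus $w=0$, and so $u=0$.
\end{proof}

\subsection{Existence of a ground state}

\begin{theorem}\label{thmex}
There is a ground state.
\end{theorem}

\begin{proof}
Take unit vectors $u_n\in\D$ with $Q(u_n)\to0$. By \eqref{split} we may suppose
that $u_n\ge0$. By \eqref{ent} the sequence is bounded in $\D$, so a
subsequence converges weakly in $\D$ to some $u\ge0$. Taking $r=1$ in
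\eqref{jen} shows that $\int u\,dm\ge e^{-2c_\nu L}$, so $u\ne0$. Since
$Q\ge0$, we have $|Q(u_n,v)|^2\le Q(u_n)Q(v)\to0$ for each $v\in\D$. Hence
$Q(u,v)=0$, and $u/\|u\|_2$ is a ground state.
\end{proof}

\section{A bound on the inverse of the ground state}\label{secinv}

\begin{proof}[Proof of Theorem \ref{thminv}]
Let $\epsilon>0$, $h=\psi+\epsilon$ and $0<|t|\le s$. Both $w=h^{t/2}$ and
$h^{t-1}$ are Lipschitz functions of $\psi\ge0$, and so belong to $\D$. The
equation $Q(\psi,h^{t-1})=0$ says that
\[
(1-t)\int h^{t-2}|\n\psi|^2dm=\int V\,\frac{\psi}{h}\,w^2dm .
\]
The left side equals $4(1-t)t^{-2}\E(w)$, and $t\le1/2$. On the right,
$0\le\psi/h\le1$. So by \eqref{fed} and \eqref{norm},
\[
\frac{2}{t^2}\,\E(w)\le\int V_+w^2dm\le\frac{2c}{\ka}\,\E(w)+L\|w\|_2^2 .
\]
Our choice of $s$ ensures that $2c/\ka\le t^{-2}$. Therefore
$\E(w)\le Lt^2\|w\|_2^2$, and \eqref{lsi} gives
\begin{equation}\label{herbst}
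\Ent_m(h^t)\le2cLt^2\int h^tdm .
\end{equation}

Since $\epsilon\le h\in L^2$, the function $\Lambda(t)=\log\int h^tdm$ is
smooth on $(-1,1)$. It vanishes at $0$, so $\Lambda(t)/t$ is smooth there too.
By \eqref{herbst},
\[
\frac{d}{dt}\,\frac{\Lambda(t)}{t}=\frac{\Ent_m(h^t)}{t^2\int h^tdm}\le2cL,
\qquad0<|t|\le s .
\]
Integration over $[-s,s]$ gives $\Lambda(s)+\Lambda(-s)\le4cLs^2\le c_\nu L$.
Moreover $\Lambda(s)\ge\log\int\psi^sdm\ge-2c_\nu L$, by \eqref{jen} and
$Q(\psi)=0$. Thus
\[
\int(\psi+\epsilon)^{-s}dm=e^{\Lambda(-s)}\le e^{3c_\nu L}=N^{3c_\nu}.
\]
Let $\epsilon\downarrow0$ and use monotone convergence.
\end{proof}

\section{Defective LSI for the ground state measure}\label{secdlsi}

\subsection{The ground state transformation}

The following identity is standard. We include its proof in order to settle
the domains.

\begin{lemma}\label{lemgs}
Let $\psi$ be a ground state. Suppose that $f\in L^2(m_\psi)$ is locally in
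$\D$ and that $\int|\n f|^2dm_\psi<\infty$. Then $f\psi\in\D$ and
\begin{equation}\label{gs}
Q(f\psi)=\int|\n f|^2dm_\psi .
\end{equation}
The same holds for all $f$ in the domain of the closure of the form on the
right. This includes the closure taken from $C_c^\infty(X)$.
\end{lemma}

\begin{proof}
Suppose first that $f$ is bounded. Choose $g_n\in C_c^\infty(X)$ converging to
$\psi$ in $\D$, and let $\psi_n=\min\{\psi,(g_n)_+\}$. These functions are
bounded and compactly supported, and they converge to $\psi$ weakly in $\D$.
The products $f\psi_n$ are in $\D$. Their gradients
$\psi_n\n f+f\n\psi_n$ are bounded in $L^2$, because $0\le\psi_n\le\psi$.
Passing to weak limits, we find that $f\psi\in\D$ and that the product rule
holds for it. The same is true of $f^2\psi$. Now
\[
|\n(f\psi)|^2-\n\psi\cdot\n(f^2\psi)=\psi^2|\n f|^2 ,
\]
so $Q(f\psi)-Q(\psi,f^2\psi)=\int|\n f|^2dm_\psi$. The second term on the left
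is zero, which proves \eqref{gs}. Since $Q$ is closed, the identity is
preserved under limits in the form norm of $m_\psi$. This covers the closure,
and it covers unbounded $f$, which is such a limit of its truncations.
\end{proof}

\subsection{The defective inequality}

\begin{proof}[Proof of Theorem \ref{thmdlsi}]
By \eqref{inv}, $e^{s|\log\psi|}$ is integrable, and so by \eqref{young} is
$u^2\log\psi$. Since $f^2m_\psi=u^2m$, we have
\[
\Ent_{m_\psi}(f^2)=\Ent_m(u^2)+\frac2s\int u^2\log\psi^{-s}\,dm .
\]
By \eqref{young} and \eqref{inv}, the last integral is at most
$\Ent_m(u^2)+3c_\nu L\|u\|_2^2$. Hence
\[
\Ent_{m_\psi}(f^2)\le\frac3s\,\Ent_m(u^2)+bL\|u\|_2^2 ,
\]
and \eqref{dlsi} follows from \eqref{ent}.
\end{proof}

\section{Spectral gap}

\subsection{Raising the potential on half of the space}

Theorem \ref{thmgap} rests on the following lemma.

\begin{lemma}\label{lemhalf}
If $u\in\D$ vanishes on a set $A$ with $m(A)\ge1/2$, then
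$\|u\|_2^2\le\gamma\,Q(u)$.
\end{lemma}

\begin{proof}
The potential $W=V+c_\nu^{-1}\chi_A$ satisfies \eqref{hyp}, with $M$ replaced
by a number no larger than $e^{1/c_\nu}M$. By Theorems \ref{thmex} and
\ref{thminv}, applied to $W$, it has a ground state $\phi$ with
\[
\int\phi^{-s}dm\le K:=e^3N^{3c_\nu}.
\]
H\"older's inequality gives
\[
\frac12\le m(A)\le\Big(\int_A\phi^2dm\Big)^{s/(2+s)}K^{2/(2+s)},
\]
that is, $\int_A\phi^2dm\ge\frac12(2K)^{-2/s}=c_\nu/\gamma$. Let $\lambda_W$ be
the lowest eigenvalue of $\n^*\n+W$. Since $Q\ge0$,
\[
\lambda_W=Q(\phi)+c_\nu^{-1}\int_A\phi^2dm\ge1/\gamma .
\]
Finally $Wu^2=Vu^2$, because $u$ vanishes on $A$. Therefore
\[
Q(u)=\E(u)+\int Wu^2dm\ge\lambda_W\|u\|_2^2\ge\|u\|_2^2/\gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgap}]
Let $a$ be a median of $u/\psi$ with respect to $m$, and put $v=u-a\psi$. Each
of $v_+$ and $v_-$ vanishes on a set of measure at least $1/2$. Since $u$ is
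orthogonal to $\psi$, Lemma \ref{lemhalf} and \eqref{split} give
\[
\|u\|_2^2\le\|v\|_2^2=\|v_+\|_2^2+\|v_-\|_2^2
\le\gamma\big(Q(v_+)+Q(v_-)\big)=\gamma\,Q(v).
\]
But $Q(v)=Q(u)$, because $Q(\psi,\cdot)=0$.
\end{proof}

\subsection{Tightening: Proof of the main theorem}\label{sectight}

We need Rothaus' inequality, \cite[Lemma 9]{Ro85}, \cite[Lemma 5.1.4]{BGL}: if
$\mu$ is a probability measure, $f\in L^2(\mu)$ and $g=f-\int f\,d\mu$, then
\begin{equation}\label{roth}
\Ent_\mu(f^2)\le\Ent_\mu(g^2)+2\int g^2d\mu .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmM}]
Item a.\ is Theorem \ref{thmesa}. Theorems \ref{thmex} and \ref{thminv} provide
an a.e.\ strictly positive ground state $\psi$. By Theorem \ref{thmgap},
$H\ge\lambda_0+1/\gamma$ on the orthogonal complement of $\psi$. This proves
item b.

Suppose that $f\psi\in\D$, and let $g=f-\int f\,dm_\psi$. Then $g\psi$ is in
$\D$, is orthogonal to $\psi$, and satisfies $Q(g\psi)=Q(f\psi)$. Apply
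\eqref{roth}, \eqref{dlsi} and \eqref{gap} in turn to find
\[
\Ent_{m_\psi}(f^2)\le b\,Q(g\psi)+2(1+bL)\|g\psi\|_2^2\le2c_1Q(f\psi),
\]
where
\[
c_1=b/2+(1+bL)\gamma .
\]
Item c.\ follows from Lemma \ref{lemgs}; there is nothing to prove when the
right side of \eqref{concl} is infinite. Item d.\ holds because $c_1\ge\gamma$.
Since $N\ge1$ and $1+bL\le N^b$, item e.\ holds with
\[
\beta=2b,\qquad\alpha=2^{2b/\ka}\big(b/2+2c_\nu(2e^3)^{2/s}\big).\qedhere
\]
\end{proof}

\section{An example}

The power of $M$ in item e.\ cannot be replaced by a function of slower than
polynomial growth.

\begin{example}[A double well]
Let $m$ be the standard Gauss measure on $\R$, for which $c=1$, and fix $\ka>0$
and $\nu>2$. For $a>0$ let $V(x)=-ax\tanh ax$. Then $-a|x|\le V\le0$, so
$M\le2^{1/\nu}e^{\nu a^2/2}$. Here $\n^*\n=-d^2/dx^2+x\,d/dx$, and $\cosh ax$
is a positive eigenfunction of $H$ with eigenvalue $-a^2$. It is therefore a
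multiple of $\psi$. The function $f=\tanh ax$ has mean zero under $m_\psi$.
By item d.\ and \eqref{gs},
\[
c_1\ge\frac{\int f^2dm_\psi}{\int(f')^2dm_\psi}
=\frac{\int\sinh^2(ax)\,dm}{a^2\int\cosh^{-2}(ax)\,dm}
\ge\frac{e^{2a^2}-1}{2a^2}.
\]
Letting $a\to\infty$, we see that item e.\ can hold only with $\beta\ge4/\nu$.
\end{example}

\end{document}
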